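\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[subsection]{Examples}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\CA}{\mathsf{CA}}
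\newcommand{\op}{\mathrm{op}}
\newcommand{\cs}{\diamond}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\title[Cosmash associativity over rings and finite fields]{Associativity of the cosmash product\\ over commutative rings and finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reimaa, Van der Linden and Vienne showed that over a field, commutative associative algebras form the only non-abelian operadic variety with an associative cosmash product. We determine all cosmash associative homogeneous varieties over an arbitrary commutative ring. Our list contains every cosmash associative variety precisely when the ring has no finite residue field. Over a finite field, we classify the cosmash associative varieties of associative algebras, some of which are not commutative. Without associativity there are continuum many examples, and the condition is undecidable.
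\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which varieties of non-associative algebras have an associative cosmash product? The condition is dual to one introduced by Carboni and Janelidze~\cite{CJ}. It asks that the canonical map $X\cs(Y\cs Z)\to X\cs Y\cs Z$, between objects of formal commutators~\cite{HVdL}, be invertible. It holds for commutative associative algebras, where $\cs$ is the tensor product.

Reimaa, Van der Linden and Vienne proved a converse. Over a field, a cosmash associative homogeneous variety consists of commutative associative algebras~\cite[Theorem~8.14]{RVV}; if it is operadic and non-abelian, then it contains all of them~\cite[Theorem~9.2]{RVV}. Their proof depends on a computer calculation. The condition is also studied in Vienne's thesis~\cite{Vienne} and, for Heyting semilattices, in~\cite{GGHVV}. In~\cite[\S11.3]{RVV}, the classification of the non-operadic examples is left open, as is the situation over rings. These two problems are the subject of this article.

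\subsection{Commutative rings}
Let $R$ be any commutative ring. We first show that in every cosmash associative variety of $R$-algebras, commutativity and associativity hold up to terms of higher degree (Theorem~\ref{thm:leading}). The proof uses neither homogeneity nor a computer.

Our main result, Theorem~\ref{thm:main}, says that the cosmash associative homogeneous varieties correspond bijectively to the chains of ideals
\[
I_1\subseteq J_1\subseteq I_2\subseteq J_2\subseteq\cdots\subseteq R
\]
in which $pJ_n\subseteq J_{n-1}$ when $n\geq 2$ is a power of a prime $p$, and $J_n=J_{n-1}$ for all other $n\geq2$. The variety attached to a chain consists of the commutative associative algebras satisfying $I_nx^n=0$ and $J_nx^ny=0$ for all $n$. When all residue fields of $R$ are infinite, there are no further cosmash associative varieties. This hypothesis is also necessary (Corollary~\ref{cor:sharp}).

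\subsection{Finite fields}
The non-operadic examples in~\cite[Section~10]{RVV}, among them Boolean rings, are all commutative and associative. Over a finite field, however, neither property follows from cosmash associativity. Theorem~\ref{thm:assoc} lists the cosmash associative varieties of associative algebras; one of them is generated by the non-commutative algebra of matrices $\bigl(\begin{smallmatrix}a&b\\0&0\end{smallmatrix}\bigr)$. Theorem~\ref{thm:wild} shows that there is no effective classification in the non-associative case: no algorithm decides whether a finite set of identities defines a cosmash associative variety.

\subsection{Structure of the text}
Sections~\ref{sec:var} and~\ref{sec:cosmash} fix the terminology and collect elementary facts. In Section~\ref{sec:zero} we study the cosmash products of abelian algebras. Section~\ref{sec:hom} contains the classification over a ring. Sections~\ref{sec:assoc} and~\ref{sec:wild} treat associative and non-associative algebras over a finite field, and Section~\ref{sec:final} indicates what remains open.

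\section{Varieties of algebras over a ring}\label{sec:var}

Throughout, $R$ is a commutative ring with unit and $\K$ is a field. An \defn{$R$-algebra} is an $R$-module with a bilinear multiplication, not assumed to be associative or unital. It is \defn{abelian} if all products vanish. A \defn{variety} is a class of $R$-algebras determined by polynomial identities. As in~\cite{RVV}, it is \defn{homogeneous} if the determining identities can be chosen homogeneous in each variable, and \defn{operadic} if they can be chosen multilinear. Monomials may carry a coefficient. We write $F_n$ for the free algebra of rank $n$ in the variety under consideration.

The variety of commutative associative $R$-algebras is denoted $\CA_R$. Its coproduct, which we call the \defn{commutative sum}, is
\[
X\sqcup Y=X\oplus Y\oplus(X\otimes Y).
\]
The following facts are proved by the usual linearisation arguments; compare~\cite[Chapter~1]{ZSSS}.

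\begin{lemma}\label{lem:hom}
\begin{enumerate}
\item In a homogeneous variety, the multilinear component of an identity is an identity.
\item If $R$ has no finite residue field, then every variety of $R$-algebras is homogeneous.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Substitute sums of monomials into a homogeneous identity $f$. A multilinear term of the result uses none of these monomials twice. Hence each multilinear component is a sum of values of the full linearisation of $f$, which is an identity. The assertion passes to the ideal generated by all such substitutions.

(2) Let $f=f_0+\dots+f_d$ be an identity, where $f_i$ has degree $i$ in $x$. Replacing $x$ by $\lambda_0x,\dots,\lambda_dx$ shows that $\prod_{j<l}(\lambda_l-\lambda_j)f_i$ is an identity for all $\lambda_j\in R$. No maximal ideal contains all these Vandermonde determinants, so $f_i$ is an identity.
\end{proof}

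\section{Cosmash associativity}\label{sec:cosmash}

Let $\cV$ be a variety of $R$-algebras, with coproduct $+$. The algebra $X_1+\dots+X_n$ has $n$ commuting idempotent endomorphisms, each killing one $X_i$ and fixing the others. The intersection of their kernels is the \defn{cosmash product} $X_1\cs\dots\cs X_n$. It is spanned by the monomials with at least one factor from every $X_i$, and it commutes with directed colimits. As a module, $X_1+\dots+X_n$ is the direct sum of the cosmash products of the non-empty subfamilies. In particular,
\begin{equation}\label{eq:cross}
X\cs(Y+Z)=(X\cs Y)\oplus(X\cs Z)\oplus(X\cs Y\cs Z).
\end{equation}

\begin{definition}[\cite{CJ,RVV}]
The morphism $X+(Y\cs Z)\to X+Y+Z$ restricts to a comparison map
\[
\Phi_{X,Y,Z}\colon X\cs(Y\cs Z)\to X\cs Y\cs Z .
\]
The variety $\cV$ is \defn{cosmash associative} if all these maps are bijective.
\end{definition}

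This property is invariant under equivalence of categories. In a subvariety of $\CA_R$, the comparison maps are clearly surjective.

The first item below is a form of the known fact that cosmash associativity implies the condition (W); see~\cite[Section~6]{GGHVV}.

\begin{lemma}\label{lem:basic}
Let $\cV$ be cosmash associative.
\begin{enumerate}
\item If $Y$ and $Z$ are subalgebras of $B\in\cV$ with $YZ=ZY=0$, then every monomial in elements of $B$ with one factor in $Y$ and another in $Z$ is zero.
\item The functor $X\cs(-)$ preserves finite products.
\item An abelian subalgebra generates an abelian ideal. If $M$ is abelian, then $X\cs M$ is abelian, and is spanned by the monomials with exactly one factor in~$M$.
\item The morphisms $X+(Y\cs Z)\to X+Y+Z$ are injective. Hence iterated binary cosmash products $X_1\cs(X_2\cs(\cdots\cs X_n))$ embed in $X_1+\dots+X_n$.
\end{enumerate}
\end{lemma}
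\begin{proof}
The morphism $B+Y+Z\to B$ kills $Y\cs Z$. Therefore it kills the image $B\cs Y\cs Z$ of $\Phi_{B,Y,Z}$, which proves (1).

By (1) for $B=X+(Y\times Z)$, the module $X\cs(Y\times Z)$ is the sum of the images of $X\cs Y$ and $X\cs Z$. Its projection to $(X\cs Y)\times(X\cs Z)$ is thus bijective, which is (2). Item (3) is the case $Y=Z$ of (1). For (4), the summands $X$, $Y\cs Z$ and $X\cs(Y\cs Z)$ map injectively to distinct summands of $X+Y+Z$.
\end{proof}

\section{Elements of square zero}\label{sec:zero}

In this section $\cV$ is cosmash associative. Let $A$ be the quotient of $F_1$ by the ideal generated by the square of its generator. It is a cyclic module with zero multiplication, and morphisms $A\to B$ correspond to elements of square zero in $B$. A relation between the generators of $A+\dots+A$ therefore holds for arbitrary elements of square zero. By Lemma~\ref{lem:basic}(3), polynomials in such elements again have square zero, so they may be substituted into the relation.

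The abelian algebra $E=A\cs A$ is spanned by $xy$ and $yx$, where $x$ and $y$ are the generators of $A+A$. In the next proof we consider the span of one tensor leg of an operator. This device comes from the theory of the pentagon equation~\cite{BS,Davydov,Militaru}.

\begin{lemma}\label{lem:dim}
If $R=\K$ is a field, then $E$ is spanned by $xy$.
\end{lemma}
\begin{proof}
An automorphism of $E$ interchanges $xy$ and $yx$, so it suffices to exclude $\dim E=2$. Assume this equality. We view each $\mu\in E$ as a binary operation, and write $\mu_x=\mu(x,-)$. Lemma~\ref{lem:basic}(2) gives $A\cs M\cong E\otimes M$ for finite-dimensional abelian $M$. Hence, for any ordering of the generators,
\[
\mu\otimes\nu\mapsto\mu_x\nu_yz
\]
is a bijection $E\otimes E\to A\cs A\cs A$. Likewise, $\mu\otimes\nu\otimes\rho\mapsto\mu_x\nu_y\rho_wz$ is an injection of $E^{\otimes3}$ into $A+A+A+A$.

Choose a basis $b_1=1$, $b_2$, $b_3$, $b_4$ of $\End(E)$. There are $a_i\in\End(E)$ and an automorphism $\Omega$ of $E\otimes E$ such that
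\begin{equation}\label{eq:swap}
\mu_x\nu_yz=\sum_i(b_i\nu)_y(a_i\mu)_xz
\end{equation}
and $\nu_y\rho_wz=\sum\nu'_{\rho'(y,w)}z$, where $\sum\nu'\otimes\rho'=\Omega(\nu\otimes\rho)$. In $\mu_x\nu_y\rho_wz$ we can move $\mu_x$ to the right by using~\eqref{eq:swap} twice. We can also apply $\Omega$, use~\eqref{eq:swap} once, and apply $\Omega^{-1}$. Comparing the results gives
\begin{equation}\label{eq:legs}
\sum_{i,j}b_i\otimes b_j\otimes a_ja_i=\sum_l\Omega^{-1}(b_l\otimes1)\Omega\otimes a_l .
\end{equation}
So the span of the $a_i$ is closed under multiplication.

This span is not all of $\End(E)$. Otherwise the $a_i$ form a basis; let $\varepsilon$ be the coordinate function belonging to $a_1$. Applying it to the last factor of~\eqref{eq:legs} yields $\sum\varepsilon(a_ja_i)b_i\otimes b_j=1\otimes1$. Then $\varepsilon$ is a non-zero algebra morphism $M_2(\K)\to\K$, which is impossible.

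Extend the scalars of the vector spaces $E$ and $A\cs A\cs A$ to an algebraic closure. By Burnside's theorem, the $a_i$ have a common eigenvector $\mu$. Put
\[
L_x=\{\mu(x,\nu(y,z))\mid\nu\in E\},
\]
a plane which is invariant under the exchange of $y$ and $z$. Define $L_y$ and $L_z$ similarly. By~\eqref{eq:swap}, a dimension count and this invariance,
\[
L_x=\{\nu(y,\mu(x,z))\mid\nu\in E\}=\{\nu(z,\mu(x,y))\mid\nu\in E\}.
\]
In particular, $0\neq\mu(y,\mu(x,z))\in L_x\cap L_y$. Under the identification of $\nu\otimes\rho$ with $\nu(z,\rho(x,y))$ we have
\[
L_x=E\otimes\mu,\qquad L_y=E\otimes\mu^{\op},\qquad L_z=\mu\otimes E .
\]
As $L_x\cap L_y\neq0$, the opposite operation $\mu^{\op}$ is a multiple of $\mu$. So $L_x=L_y$, and by symmetry $L_x=L_z$. But $E\otimes\mu\neq\mu\otimes E$ when $\dim E=2$.
\end{proof}

\begin{proposition}\label{prop:zero}
In any algebra of $\cV$, elements $x$, $y$, $z$ of square zero satisfy $xy=yx$ and $(xy)z=x(yz)$.
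\end{proposition}
\begin{proof}
Let $\fm$ be a maximal ideal of $R$. The algebras in $\cV$ killed by $\fm$ are closed under coproducts, so they form a cosmash associative variety over $R/\fm$. The functor $X\mapsto X/\fm X$ preserves coproducts and their decomposition into cosmash products. By Lemma~\ref{lem:dim}, $E=Rxy+\fm E$. Since $\fm$ is arbitrary, Nakayama's lemma gives $E=Rxy$.

Let $\fj$ be the annihilator of $E$. Then $E\cong A/\fj A$, so $A\cs E\cong E/\fj E=E$. By Lemma~\ref{lem:basic}(4), the elements $x(yz)$ and $x(y(zw))$ of $A+A+A+A$ both have annihilator~$\fj$. Moreover, $A\cs A\cs A$ is generated by $x(yz)$, and also by $(xy)z$. Thus
\[
yx=u\,xy\qquad\text{and}\qquad(xy)z=\lambda\,x(yz)
\]
for units $u$, $\lambda$ of $R/\fj$. The two ways of rebracketing $((xy)z)w$ as $x(y(zw))$ give $\lambda^2=\lambda^3$, so $\lambda=1$. Now $u\,xyz=yzx=u\,yxz=u^2xyz$, so $u=1$.
\end{proof}

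\begin{theorem}\label{thm:leading}
A cosmash associative variety over any commutative ring satisfies identities
\[
xy-yx=\varphi(x,y)\qquad\text{and}\qquad(xy)z-x(yz)=\psi(x,y,z),
\]
where each monomial on the right contains all the variables, and at least one of them twice. If the variety is homogeneous, then it is contained in $\CA_R$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:zero}, the left-hand sides lie in the ideal of $F_2$, respectively $F_3$, generated by the squares of the generators. Projecting onto the cosmash summand gives $\varphi$ and $\psi$. The last statement follows from Lemma~\ref{lem:hom}(1).
\end{proof}

The next lemma is used in both classifications. With $z$ the generator of $A$, put
\[
J(X)=\{x\in X\mid xz=0\text{ in }X+A\},\qquad \ov X=X/J(X).
\]

\begin{lemma}\label{lem:J}
Suppose that the algebras of $\cV$ are associative, and that their elements of square zero are central.
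\begin{enumerate}
\item $J(X)$ is an ideal and $\ov X$ is commutative. The functor $J$ preserves surjections and directed unions.
\item $X\cs M\cong\ov X\otimes M$ for abelian $M\in\cV$.
\item $\ov{X+Y}\cong\ov X\sqcup\ov Y$.
\item $J(X\cs Y)=(X\cs Y)\cap J(X+Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal generated by $z$ is abelian, hence central. So $xx'z=x'zx=x'xz$ and $X\cs A=Xz\cong\ov X$. For an ideal $I$ of $X$, the ideal it generates in $X+A$ is $I\oplus Iz$. Together with the preservation of directed colimits, this gives (1).

By Lemma~\ref{lem:basic}(2), item (2) holds for a direct sum $M_0$ of copies of $A$. In general $M=M_0/M_1$, and the ideal generated by $M_1$ in $X+M_0$ is $M_1\oplus XM_1$. So (2) holds for $M$.

Now $X\cs Y\cs A\cong X\cs(Y\cs A)\cong\ov X\otimes\ov Y$, and (3) follows from~\eqref{eq:cross}. Item (4) holds because $A+(X\cs Y)\to A+X+Y$ is injective.
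\end{proof}

\section{The homogeneous case}\label{sec:hom}

For $n\geq2$, let $\nu(n)$ be the greatest common divisor of the $\binom nk$ with $0<k<n$. It is $p$ if $n$ is a power of a prime $p$, and $1$ otherwise.

\begin{definition}
A chain $I_1\subseteq J_1\subseteq I_2\subseteq J_2\subseteq\cdots$ of ideals of $R$ is \defn{admissible} if $\nu(n)J_n\subseteq J_{n-1}$ for all $n\geq2$. We write $\CA_R(I,J)$ for the subvariety of $\CA_R$ determined by
\[
rx^n=0\quad(r\in I_n,\ n\geq1),\qquad rx^ny=0\quad(r\in J_n,\ n\geq1).
\]
\end{definition}

Admissibility is equivalent to
\begin{equation}\label{eq:binom}
\tbinom nkJ_n\subseteq J_{\max(k,n-k)}\qquad(0<k<n).
\end{equation}
Indeed, \eqref{eq:binom} clearly implies admissibility. Conversely, let $k<n\leq2k$. A prime has at most one power in the interval $(k,n]$, and if it has one, then it divides $\binom nk$ by Legendre's formula. So $\nu(k+1)\cdots\nu(n)$ divides $\binom nk$, which gives~\eqref{eq:binom}.

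\begin{proposition}\label{prop:suff}
For an admissible chain, the variety $\CA_R(I,J)$ is cosmash associative and determines the chain.
\end{proposition}
\begin{proof}
By~\eqref{eq:binom} and the binomial theorem, in any $B\in\CA_R$ the sets
\[
\{b\mid J_nb^n=0\text{ for all }n\}\quad\text{and}\quad\{b\mid I_nb^n=0=J_nb^nB\text{ for all }n\}
\]
are submodules. So these conditions can be tested on a spanning set.

Let $\widetilde X$ be the largest quotient of $X$ satisfying $J_nx^n=0$ for all $n$. For $X$, $Y$ in $\CA_R(I,J)$, the surjection $X\sqcup Y\to X+Y$ factors through $X\oplus Y\oplus(\widetilde X\otimes\widetilde Y)$. Testing on elements $x$, $y$ and $x\otimes y$, we see that this algebra lies in the variety. Therefore $X\cs Y=\widetilde X\otimes\widetilde Y$.

The same test shows that $(Y+Z)^\sim=\widetilde Y\sqcup\widetilde Z$ and $(Y\cs Z)^\sim=Y\cs Z$. By~\eqref{eq:cross}, $\Phi_{X,Y,Z}$ is the identity of $\widetilde X\otimes\widetilde Y\otimes\widetilde Z$.

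Finally, testing on powers of $x$ gives $F_1=\bigoplus_n(R/I_n)x^n$ and $\widetilde F_1=\bigoplus_n(R/J_n)x^n$. Thus $I_n$ and $J_n$ are the annihilators of $x^n$ and $x^ny$ in $F_2$.
\end{proof}

Over a finite field, the homogeneous components of an identity of a homogeneous variety need not be identities. The converse therefore needs some care.

\begin{proposition}\label{prop:nec}
Let $\cV$ be homogeneous and cosmash associative. Let $I_n$ and $J_n$ be the annihilators of $x^n$ and $x^ny$ in $F_2$. If $rx_1^{a_1}\cdots x_k^{a_k}$ is an identity of $\cV$, then $r\in J_{\max a_i}$. The ideals form an admissible chain, and $\cV=\CA_R(I,J)$.
\end{proposition}
\begin{proof}
Clearly $I_n\subseteq J_n\subseteq I_{n+1}$. By Theorem~\ref{thm:leading}, $\cV$ is a subvariety of $\CA_R$. It is determined there by its monomial identities, and $A=R/I_1$.

The algebra $X+A$ is the quotient of $X\sqcup A=X\oplus A\oplus Xz$ by the values of these monomials. As $z^2=0$, Taylor's formula shows that $J(X)$ is generated, as an ideal, by the values on $X$ of the first partial derivatives of the monomial identities of degree at least~$2$.

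We claim that $J(N)=0$ for $N=F_1\cs F_1\subseteq F_2$. Every element of $N$ has the form $xv$ with $v\in F_2$. Consider a monomial identity $t^nm$ of degree at least $2$, where $m$ does not involve $t$. If $n\geq2$, then for every value of $m$,
\[
n(xv)^{n-1}m=x^{n-2}(x+v)^nm=0,
\]
because $x^nm=v^nm=0$. If $n=1$, then $m$ involves a variable. Giving that variable the value $xv$ produces a value of $m$ multiplied by a positive power of $v$, which is zero. This proves the claim. Lemma~\ref{lem:J}(4) now gives $J(F_1)y=0$ in $F_2$. Hence $rx^n\in J(F_1)$ if and only if $r\in J_n$.

Let $S$ be the set of monomials vanishing on $\ov X$ for all $X\in\cV$. By the description of $J(X)$, the $\ov{F_k}$ are the free algebras of the subvariety of $\CA_R$ determined by $S$. Let $T$ be the span of the monomials $rx_1^{a_1}\cdots x_k^{a_k}$ with $r\in J_{\max a_i}$, in countably many variables. These monomials belong to $S$, and $T$ is an ideal, stable under substituting monomials for variables.

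We prove by induction on $n$ that substituting polynomials into any $f\in S$ of degree $n$ yields an element of $T$. The induction hypothesis gives
\[
U:=\ov{F_1}/(x^n)=\bigoplus_{j<n}(R/J_j)x^j .
\]
It suffices to substitute a sum of new variables for each variable of $f$. The result has total degree $n$ and vanishes on all $\ov X$. So does its part involving exactly a given set of $k$ variables. If $k=1$, this part lies in $T$ by the characterisation of $J_n$ above. If $k\geq2$, all its exponents are less than $n$. By Lemma~\ref{lem:J}(3) it vanishes in $\ov{F_1}{}^{\otimes k}$, hence in
\[
U^{\otimes k}=\bigoplus_{a_1,\dots,a_k<n}(R/J_{\max a_i})\,x_1^{a_1}\cdots x_k^{a_k}.
\]
So it lies in $T$, and the induction is complete.

In particular $S\subseteq T$, which is the first assertion. It follows that monomial identities in two or more variables are consequences of the identities $J_nx^ny=0$, so $\cV=\CA_R(I,J)$. Finally, $r(x+y)^n\in T$ for $r\in J_n$, which is~\eqref{eq:binom}.
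\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item The assignment $(I,J)\mapsto\CA_R(I,J)$ is a bijection from the admissible chains of ideals to the cosmash associative homogeneous varieties of $R$-algebras.
\item The cosmash associative operadic varieties are the subvarieties of $\CA_R$ determined by $\mathfrak ax=0$ and $\mathfrak bxy=0$, for ideals $\mathfrak a\subseteq\mathfrak b$ of $R$.
\item If $R$ has no finite residue field, then every cosmash associative variety of $R$-algebras occurs in \textup{(1)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (1) combines Propositions~\ref{prop:suff} and~\ref{prop:nec}, and (3) follows by Lemma~\ref{lem:hom}(2). By Proposition~\ref{prop:nec}, an identity $rx_1\cdots x_k=0$ has $r\in J_1$. So a cosmash associative operadic variety is determined by $I_1$ and $J_1$. Conversely, the chain $\mathfrak a\subseteq\mathfrak b=\mathfrak b=\cdots$ is admissible.
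\end{proof}

\begin{examples}
Over a field, the three pairs of ideals in (2) give the three varieties of~\cite[Theorem~9.2]{RVV}. Over $\Z$, the operadic examples are the commutative rings with $mx=0$ and $nxy=0$, where $n$ divides $m$. The commutative rings with $4x=2x^2=x^4=0$ form a non-operadic example.
\end{examples}

\section{Associative algebras over a finite field}\label{sec:assoc}

From now on, $\K$ is a field with $q$ elements and characteristic $p$. In this section all algebras are associative.

A \defn{type} is a finite $\K$-subalgebra $H$ of a fixed algebraic closure of $\K$. Thus $H$ is either $0$ or a finite extension of $\K$. Put $h_H(x)=\prod_{a\in H}(x-a)$, which is $x$ or $x^{|H|}-x$. For $Q=p^e$ with $e\geq0$, define subvarieties of $\CA_\K$ by
\[
\cW(Q,H)\colon\ h_H(x)^Q=0,\qquad\qquad\cW'(Q,H)\colon\ h_H(x)^Qh_H(y)=0 .
\]
In a commutative algebra, the solutions of $h_H(x)^Q=0$ form a subalgebra. So $\cW(Q,H)$ is closed under commutative sums. For $H\neq0$, and $\sigma$ either a $\K$-automorphism of $H$ or the zero map, let
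\[
T(H,\sigma)=\left\{\begin{pmatrix}a&b\\0&\sigma(a)\end{pmatrix}\ \middle|\ a,b\in H\right\}.
\]

\begin{definition}\label{def:standard}
A variety is \defn{standard} if it is a join $\cD\vee\cW$, where $\cD$ is generated by a finite, possibly empty, set of finite extensions of $\K$, and $\cW$ is one of the following:
\begin{enumerate}
\item[(a)] $\cW(Q,H)$;
\item[(b)] $\cW(Q,H)\vee\cW'(Q,H')$, where $H'\subseteq H$;
\item[(c)] the variety generated by one algebra $T(H,\sigma)$ or $T(H,0)^{\op}$.
\end{enumerate}
\end{definition}

\subsection{Preparatory results}
We use three classical theorems; for the last two, see~\cite{Rowen}.
\begin{itemize}
\item (Wedderburn) A finite $\K$-algebra is the direct sum of its radical and a semisimple subalgebra.
\item (Kaplansky) A finitely generated $\K$-algebra satisfying a non-zero identity in one variable is finite-dimensional.
\item (Posner--Rowen) A non-zero prime algebra satisfying a non-zero identity has a non-zero centre $C$. Its localisation at $C\setminus\{0\}$ is a finite-dimensional central simple algebra over the fraction field of $C$.
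\end{itemize}
The algebra $x\K[x]$ generates $\CA_\K$. Hence a variety not containing $\CA_\K$ satisfies a non-zero identity in one variable. It is then locally finite and contains only finitely many fields, up to isomorphism. Standard varieties are locally finite as well.

A finite algebra $B$ is a \defn{block} if it is nilpotent, or if $B/\rad B$ is a field and every non-zero idempotent of $B$ is a left identity. Its type is $B/\rad B$. Every finite commutative algebra is a product of blocks.

\begin{lemma}\label{lem:blocks}
A locally finite variety is cosmash associative as soon as its finite members satisfy these conditions:
\begin{enumerate}
\item each is a product of blocks;
\item $yz=0$ implies $yxz=0$;
\item $\Phi_{X,Y,Z}$ is bijective when $Z$ is nilpotent.
\end{enumerate}
\end{lemma}
\begin{proof}
By passing to directed unions, we may restrict ourselves to finite algebras. Condition (2) gives the conclusion of Lemma~\ref{lem:basic}(1), and hence that of Lemma~\ref{lem:basic}(2). By~\eqref{eq:cross} and symmetry, ternary cosmash products also preserve finite products in each variable. We may thus assume that $Y$ and $Z$ are blocks and, by (3), that neither is nilpotent.

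Write $Y+Z=\prod B_i$ as a product of blocks, and let $e$ be a left identity of $Y$. The ideal generated by $Y$ is the product of those $B_i$ in which $e$ has a non-zero component. The same applies to $Z$. The intersection $Y\cs Z$ of the two ideals is therefore a direct factor of $Y+Z$, whose complement maps isomorphically to $Y\times Z$. Applying $X\cs(-)$, we find that $X\cs(Y\cs Z)$ is the kernel of $X\cs(Y+Z)\to(X\cs Y)\times(X\cs Z)$. By~\eqref{eq:cross}, this kernel is $X\cs Y\cs Z$.
\end{proof}

\begin{proposition}\label{prop:standard}
Every standard variety $\cV$ is cosmash associative.
\end{proposition}
\begin{proof}
We verify the conditions of Lemma~\ref{lem:blocks}; all algebras in this proof are finite. Let $\cF$ be the set of types contained in $H$ or in one of the fields generating~$\cD$.

\emph{Cases} (a) \emph{and} (b). Only condition (3) needs proof. Write $M^{[Q]}$ for the span of the $Q$-th powers of the elements of $M$. A commutative block of type $L$ with radical $\fr$ lies in $\cV$ if and only if $L\in\cF$ and
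\begin{equation}\label{eq:blocks}
\begin{cases}
\fr=0&\text{if }L\not\subseteq H,\\
\fr^{[Q]}\fr=0&\text{in case (b), if }L\subseteq H',\\
\fr^{[Q]}=0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, such a block lies in one of the varieties being joined. Conversely, the blocks of those varieties satisfy the conditions, since $h_H$ and $h_{H'}$ permute any commutative nilpotent algebra. The algebras whose blocks satisfy the conditions are closed under finite products and quotients. They are also closed under subalgebras: a non-zero morphism between commutative blocks preserves the radical and can only enlarge the type, and~\eqref{eq:blocks} becomes stronger as $L$ grows.

Put $H'=0$ in case (a). Let $X_1=X/N_1(X)$ and $X_2=X/N_2(X)$ be the largest quotients of $X$ in $\cW(Q,H)$ and in $\cW(1,H')$. Then $N_1(X)\subseteq N_2(X)$. For $X$, $Z\in\cV$ with $Z$ nilpotent, we have $N_1(Z)=Z^{[Q]}$, and we claim that
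\begin{equation}\label{eq:formula}
X\cs Z=(X\otimes Z)\big/\bigl(N_1(X)\otimes Z+N_2(X)\otimes Z^{[Q]}\bigr).
\end{equation}
Both sides preserve products in $X$. So let $X$ be a block of type $L$ with radical $\fr$, and impose~\eqref{eq:blocks} on $X\sqcup Z$.

If $L=0$, this kills nothing in case (a), and $X^{[Q]}\otimes Z+X\otimes Z^{[Q]}$ in case (b). If $L\neq0$, then $X\sqcup Z$ is the product of a copy of $Z$ and the block $X\oplus(X\otimes Z)$, which has type $L$ and radical $\fs=\fr\oplus(X\otimes Z)$. The ideals killed in the three cases of~\eqref{eq:blocks} are, respectively,
\[
\fs=X\otimes Z,\qquad\fs^{[Q]}\fs=\fr^{[Q]}\otimes Z+\fr\otimes Z^{[Q]},\qquad X\otimes Z^{[Q]}.
\]
The corresponding pairs $(N_1(X),N_2(X))$ are $(X,X)$, $(\fr^{[Q]},\fr)$ and $(0,X)$. This proves~\eqref{eq:formula}, and gives an exact sequence
\[
0\to X_2\otimes Z^{[Q]}\to X\cs Z\to X_1\otimes Z_1\to0 .
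\]
Every element of $X_2$ is a $Q$-th power, so the left-hand term is $(X\cs Z)^{[Q]}$. As $Y\cs Z$ is nilpotent, we can use the sequence twice, and obtain
\[
\dim X\cs(Y\cs Z)=\dim(X_1\otimes Y_1\otimes Z_1)+\dim(X_2\otimes Y_2\otimes Z^{[Q]}).
\]
Since $(X+Y)_i=X_i\sqcup Y_i$, the sequence for $(X+Y)\cs Z$ and~\eqref{eq:cross} give the same dimension for $X\cs Y\cs Z$. So the surjection $\Phi_{X,Y,Z}$ is bijective.

\emph{Case} (c). By passing to opposite algebras, we may assume that the generator is $T(H,\sigma)$. Regard $\sigma(x)$ as a polynomial, either $0$ or $x^{q^i}$. For $X\in\cV$ with radical $\fr$, the quotient $X/\fr$ is a product of fields in $\cF$, and
\[
\fr^2=0,\qquad h_H(x)m=0,\qquad mx=\sigma(x)m\qquad(x\in X,\ m\in\fr).
\]
Indeed, these properties hold in the generators, and pass to finite products, subalgebras and quotients. By Wedderburn's theorem, $X$ is a product of an abelian algebra and blocks $L\oplus M$, where $M$ is a left $L$-vector space and $M^2=0$. This is condition~(1).

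If $\sigma=0$, then $\fr X=0$, so $yxz=xyz$. If $\sigma\neq0$, the blocks $L\oplus M$ are local, and non-zero $y$, $z$ with $yz=0$ both lie in $M$. In either case (2) follows.

A nilpotent $Z\in\cV$ is abelian. Let $X'$ be the largest quotient of $X$ in $\cW(1,H)$. The displayed properties of $X+Z$ show that $X\cs Z$ is a quotient of $X'\otimes Z$. Conversely, make $P=Z\oplus(X'\otimes Z)$ into a bimodule, with the obvious left action and $mx=\sigma(x)m$. The square-zero extension $X'\oplus P$ embeds in a power of $T(H,\sigma)$. Hence the extension $X\oplus P\subseteq X\times(X'\oplus P)$ lies in $\cV$, and $X\cs Z=X'\otimes Z$. Since $(X+Y)'=X'\sqcup Y'$, the map $\Phi_{X,Y,Z}$ is the identity of $X'\otimes Y'\otimes Z$.
\end{proof}

\subsection{The converse}
For the next three results, $\cV$ is a cosmash associative variety of associative $\K$-algebras, and $A$ and $E=A\cs A$ are as in Section~\ref{sec:zero}. By Lemma~\ref{lem:basic}(3), $M_2(\K)\notin\cV$. So a finite member of $\cV$ is a product of fields modulo its radical, and the radical consists of all nilpotent elements.

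\begin{proposition}\label{prop:E0}
If $E=0$, then $\cV$ is standard.
\end{proposition}
\begin{proof}
As in Theorem~\ref{thm:leading}, $xy$ is a combination of monomials of degree at least $3$. So the nilpotent algebras in $\cV$ are abelian. In particular $\CA_\K\not\subseteq\cV$, and $\cV$ is locally finite. If $A=0$, then $\cV$ is generated by fields. Assume that $\dim A=1$.

Write a finite member as $B\oplus\fr$, with $B$ a product of fields and $\fr^2=0$. Let $B^+$ be $B$ with a unit adjoined. Since $B^+\otimes B^+$ is a product of fields, $\fr$ is a direct sum of simple bimodules $M=eMf$, where $e$ and $f$ are primitive idempotents of $B^+$. If both belong to $B$, then $e=f$ by Lemma~\ref{lem:basic}(1). Thus $B\oplus\fr$ is a subdirect product of fields, copies of $A$, and algebras $T(L,\sigma)$ or $T(L,0)^{\op}$.

For a type $L\neq0$, let $s(L)$ count the members of $\cV$ in the family consisting of the $T(L,\sigma)$ and $T(L,0)^{\op}$. For finite $X\in\cV$, put $u(X)=\dim X\cs A$. The ideal generated by $A$ in $X+A$ is the largest cyclic bimodule whose split square-zero extension lies in $\cV$. As $L^+\otimes L^+$ contains each simple bimodule exactly once,
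\[
u(L)=s(L)\dim L\qquad\text{for every field }L\in\cV .
\]
In general, this ideal is annihilated by $\rad X$, since both lie in the radical of $X+A$. So $u(X)=u(X/\rad X)$. By Lemma~\ref{lem:basic}(2) and cosmash associativity,
\[
u(X\times Y)=u(X)+u(Y),\qquad u(X\cs Y)=u(X)u(Y).
\]

For fields $L$, $L'\in\cV$, the algebra $L\otimes L'$ is a power of the compositum $LL'$. The semisimple quotient of $L\cs L'$ is $L\otimes L'$ if $LL'\in\cV$, and zero otherwise. In both cases we get $s(LL')=s(L)s(L')$. Taking $L=L'$ shows that $s(L)\in\{0,1\}$.

If $s$ vanishes identically, then $\cV$ falls under (b), with $Q=1$ and $H=H'=0$. Otherwise there is a largest $H$ with $s(H)=1$. The algebra counted by $s(H)$ contains the one counted by $s(L)$, for each non-zero $L\subseteq H$. So $\cV$ falls under (c).
\end{proof}

\begin{proposition}\label{prop:comm}
If $E\neq0$, then $\cV\subseteq\CA_\K$. If this inclusion is strict, then there are $Q>1$ and $H$ such that $\cW(Q,H)\subseteq\cV$, the algebra $\ov X$ is the largest quotient of $X$ in $\cW(Q,H)$, and the nilpotent members of $\cV$ satisfy $x^Qy=0$.
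\end{proposition}
\begin{proof}
\emph{Step 1: elements of square zero are central.} Let $z$ and $w$ generate the two copies of $A$ in $X+A+A$, and let $x\in X$. Since $xz$ and $wx$ have square zero, Proposition~\ref{prop:zero} gives
\[
x(zw)=w(xz)=z(wx)=(zw)x .
\]
By Lemma~\ref{lem:basic}(4), this holds already in $X+E$. As $E=\K zw\cong A$, the claim follows, and Lemma~\ref{lem:J} applies.

\emph{Step 2: the ideals $J(X)$.} Write $\ov{F_1}=x\K[x]/(g)$, with $g$ monic or zero. By Lemma~\ref{lem:J}(3), $\ov{F_n}$ is the augmentation ideal of $\K[x_1,\dots,x_n]/(g(x_1),\dots,g(x_n))$. By Lemma~\ref{lem:J}(1), the ideal $J(X)$ is therefore generated by the commutators $[x,y]=xy-yx$ and the values of $g$.

Suppose that $g\neq0$. The polynomials $g(x+y)$, $g(xy)$ and $g(\lambda x)$, for $\lambda\in\K$, lie in $(g(x),g(y))$. So the roots of $g$ form a type $H$. The polynomial $g(x+y)-g(x)-g(y)$ lies in the same ideal and has degree less than $\deg g$ in each variable, so it is zero. The roots of an additive polynomial have a common multiplicity $Q=p^e$. Hence $g=h_H^Q$. We have $Q>1$ because $\ov A\cong E\neq0$, and $\cW(Q,H)\subseteq\cV$ because its free algebras are the $\ov{F_n}$.

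\emph{Step 3: nilpotent algebras.} Let $X$, $Y\in\cV$ be nilpotent algebras generated by single elements $x$ and $y$. Put $C=X+Y$, $N=X\cs Y$ and
\[
M=J(N)=N\cap J(C),\qquad M'=CM+MC,
\]
using Lemma~\ref{lem:J}(4). The ideal $M$ of $C$ contains $[C,N]$ and all $[x^i,y^j]$. If $g\neq0$, then it also contains $x^Qy$, since $g(x)$ is $x^Q$ times a unit of $X^+$.

We show that $M=M'$. From $N\subseteq C^2$ and $[ab,n]=a[b,n]+[a,n]b$ we get $[N,N]\subseteq M'$. By Step~2, it remains to show that $n^Q\in M'$ for $n\in N$, when $g\neq0$. The $Q$-th power map is additive on the commutative algebra $N/M'$. The space $N$ is spanned by $M$ and the $x^iy^j$ with $i$, $j\geq1$. Since $Q>1$, we have $M^Q\subseteq M'$ and
\[
(x^iy^j)^Q\equiv x^{iQ}y\cdot y^{jQ-1}\equiv0\pmod{M'}.
\]
So $M=M'$, and $M$ vanishes in every nilpotent quotient of $C$. Thus the nilpotent members of $\cV$ are commutative, and they satisfy $x^Qy=0$ if $g\neq0$.

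\emph{Step 4: finite algebras are commutative.} For an idempotent $e$, the elements $ex-exe$ and $xe-exe$ have square zero. They commute with $e$ by Step~1, and hence vanish. So idempotents are central, and a finite member of $\cV$ is a product of a nilpotent algebra and local algebras $L\oplus\fr$. By Step~3, it suffices to show that $L$ commutes with $\fr$.

The bimodule $\fr$ is spanned by elements $m$ such that $ma=\sigma(a)m$ for all $a\in L$, for some automorphism $\sigma$. As $\fr$ is commutative, $am^2=m(am)=\sigma(a)m^2$. So either $\sigma$ is the identity, or $m^2=0$ and $m$ is central.

\emph{Step 5: all algebras are commutative.} Otherwise, by Zorn's lemma, there is $B\in\cV$ generated by $x$ and $y$ such that $c=[x,y]$ is non-zero and lies in every non-zero ideal. By Step~4, $B$ is infinite. Let $I$ be the ideal generated by $c$.

If $I^2\neq0$, then $B$ is prime, and the Posner--Rowen theorem applies. The centre of $B$ must be infinite. So the identities of $B$ hold in its central localisation, even after extending scalars to an algebraic closure. This gives $M_2(\K)\in\cV$, a contradiction.

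If $I^2=0$, then $I$ is central. It is a simple $\K[x,y]$-module, hence finite by the Nullstellensatz. Since $c$ is central, so are $x^p$ and $y^p$, and $B$ is a finitely generated $\K[x^p,y^p]$-module. By Krull's intersection theorem, $c\notin\fm^nB$ for some maximal ideal $\fm$ of that ring and some $n$. The ideal $\fm^nB$ is then zero, so $B$ is finite. This is again a contradiction.

Finally, if $\cV\neq\CA_\K$, then $F_1$ is finite, so $g\neq0$.
\end{proof}

\begin{proposition}\label{prop:E1}
If $E\neq0$ and $\cV\neq\CA_\K$, then $\cV$ is standard.
\end{proposition}
\begin{proof}
Take $Q$ and $H$ from Proposition~\ref{prop:comm}, and let $\cD$ be generated by the fields in $\cV$. The variety $\cV$ is generated by its blocks. Consider one of type $L$ with radical $\fr$, so that $\fr^{[Q]}\fr=0$. If $L$ and $\fr$ are non-zero, then $L$ acts non-trivially on an element of square zero. Hence $J(L)=0$, which means that $L\subseteq H$. So the blocks with $\fr^{[Q]}=0$ lie in $\cD\vee\cW(Q,H)$.

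Call $L$ \emph{thick} if $\cV$ contains a block of type $L$ with $\fr^{[Q]}\neq0$. Such a block lies in $\cW'(Q,L)$. If no type is thick, we are in case (a). Otherwise, it suffices to show that $\cW'(Q,L)\subseteq\cV$ for every thick $L$, and that thick types are closed under composita. Then we are in case (b), with $H'$ the largest thick type.

For $L\neq0$ put
\[
B_n(L)=L[t_1,\dots,t_n]/(t_i^Qt_j\mid1\leq i,j\leq n),
\]
and let $B_n(0)$ be the radical of $B_n(\K)$. Every block of $\cW'(Q,L)$ is a quotient of a subalgebra of some $B_n(L)$. If $L$ is thick, then $B_1(L)\in\cV$: it is generated by $L$ and an element $t\in\fr$ with $t^Q\neq0$. The algebra $B_n(L)$ embeds in the product of $B_n(L)/(t_1^Q,\dots,t_n^Q)\in\cW(Q,H)$ and $n$ copies of $B_1(L)$. So $\cW'(Q,L)\subseteq\cV$.

Let $L$ and $L'$ be thick and non-zero. For a finite nilpotent $N\in\cV$, the commutative sum $L\sqcup N$ lies in $\cW'(Q,L)$, so $L\cs N=L\otimes N$. The same holds for $L'$. Thus
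\[
L\cs L'\cs B_1(0)\cong L\otimes L'\otimes B_1(0).
\]
If $e$ and $e'$ are the units of $L$ and $L'$, then $(ee't_1)^Q\neq0$ in $L+L'+B_1(0)$. The blocks of the direct factor generated by $ee'$ have type $LL'$. Hence $LL'$ is thick.
\end{proof}

Combining Propositions~\ref{prop:standard}, \ref{prop:E0} and~\ref{prop:E1} with the cosmash associativity of $\CA_\K$, we obtain:

\begin{theorem}\label{thm:assoc}
A variety of associative algebras over a finite field $\K$ is cosmash associative if and only if it is $\CA_\K$ or one of the standard varieties of Definition~\ref{def:standard}.\qed
\end{theorem}

\section{Non-associative algebras over a finite field}\label{sec:wild}

A \defn{$q$-ring} is an algebra in $\cW(1,\K)$, that is, a commutative associative $\K$-algebra satisfying $x^q=x$. It embeds in a power of $\K$, because it is reduced and its non-zero prime quotients are $\K$. We shall encode a $q$-ring, together with finitely many linear operators on it, in a single bilinear multiplication.

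We use the method of primal algebras~\cite{FP} and matrix powers~\cite{McKenzie}, in an elementary form. For background on locally finite varieties of non-associative algebras, see~\cite{BO}. Finitely based varieties of rings of finite characteristic with undecidable equational theory were constructed by Popov~\cite{Popov}.

\begin{lemma}\label{lem:primal}
There is a map $\theta\colon\K^2\to\K^2$, given by two quadratic forms, such that every map $(\K^2)^n\to\K^2$ sending $0$ to $0$ can be built from the projections by taking linear combinations and applying $\theta$.
\end{lemma}
\begin{proof}
Choose an irreducible binary cubic form $f$, and write $f(v)=\det(v,\theta_0(v))$ with $\theta_0$ quadratic. For each linear form $\ell$, the map $\theta_\ell(v)=\theta_0(v)+\ell(v)v$ satisfies the same equation. So it maps no line into itself.

Quadratic forms are determined by their values. Hence an invertible linear map commuting with $\theta_\ell$ belongs to the group
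\[
\Gamma=\{g\in\mathrm{GL}_2(\K)\mid f\circ g=\det(g)f\text{ as polynomials}\}.
\]
The only scalar in $\Gamma$ is $1$, so $\Gamma$ permutes the three projective roots of $f$ faithfully. It commutes with the Frobenius map, which is a $3$-cycle on them. So $|\Gamma|$ is $1$ or $3$.

If a generator $g\neq1$ of $\Gamma$ commutes with $\theta_\ell$ and $\theta_{\ell'}$, then it fixes $\ell-\ell'$. Thus it commutes with at most $q$ of the $\theta_\ell$. At most one $\theta_\ell$ is additive, since $v\mapsto\ell(v)v$ is not additive for $\ell\neq0$. As $q^2>q+1$, we may choose $\theta=\theta_\ell$ which commutes with no invertible linear map other than $1$, and whose polarisation
\[
\langle v,w\rangle=\theta(v+w)-\theta(v)-\theta(w)
\]
is non-zero.

Let $P$ be the space of the maps that can be built, and fix $a\neq0$ in $(\K^2)^n$. For a set $\Sigma$ of points, the values at $a$ of the members of $P$ vanishing on $\Sigma$ form a $\theta$-stable subspace $V_\Sigma$. This is $0$ or $\K^2$. In particular, evaluation at any non-zero point maps $P$ onto $\K^2$.

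Suppose that $V_{\{b\}}=0$ for some $b\neq0$. Then there is an invertible linear map $g$ with $\varphi(a)=g\varphi(b)$ for all $\varphi\in P$. It commutes with $\theta$, so $g=1$ and $a=b$. Moreover, $\langle V_\Sigma,V_{\Sigma'}\rangle\subseteq V_{\Sigma\cup\Sigma'}$. By induction, $V_\Sigma=\K^2$ whenever $a\notin\Sigma$. So $P$ contains all maps supported at a single non-zero point, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:encode}
Fix $m$. To every variety $\cC$ of $q$-rings with $\K$-linear operators $\sigma_1,\dots,\sigma_m$ one can assign a variety $\cC^*$ of $\K$-algebras which is equivalent to $\cC$ as a category. The assignment is injective, and a finite set of identities for $\cC^*$ can be computed from one for $\cC$. If $\cC$ has a one-dimensional member, then $\cC^*$ is neither commutative nor associative.
\end{proposition}
\begin{proof}
Put $N=m+3$. Let $\cC'$ be the variety of algebras of $\cC$ equipped with endomorphisms $e_{ij}$, for $1\leq i,j\leq2N$, such that $e_{ij}e_{kl}=\delta_{jk}e_{il}$ and $\sum e_{ii}=1$. The functor $X\mapsto X^{2N}$ is an equivalence $\cC\to\cC'$, with inverse $Y\mapsto e_{11}Y$.

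On the $q$-ring $B=X^N$, let $c$ be the cyclic shift of the coordinates, and let
\[
d(x_1,\dots,x_N)=\Bigl(x_2+\sum_{i=1}^m\sigma_i(x_{i+3}),\ x_3,\ 0,\dots,0\Bigr).
\]
The operator $d^2$ is a matrix unit, so the $c^id^2c^j$ are all the $N\times N$ matrix units. Hence the algebra of operators generated by $c$ and $d$ contains each $\sigma_i$, acting coordinatewise.

Take $\theta$ from Lemma~\ref{lem:primal}. Choose a bilinear map $\beta$ with $\beta(v,v)=\theta(v)$, symmetric if $q$ is odd. The same formulae define $\theta$ and $\beta$ on $B^2=X^{2N}$. For $u$, $v\in B^2$ put
\[
u*v=\beta(u,v)+\bigl(c(u_1v_2-u_2v_1),\ d(u_1v_2-u_2v_1)\bigr).
\]
This is a bilinear term operation of $\cC'$, and $u*u=\theta(u)$.

Since $B$ embeds in a power of $\K$, Lemma~\ref{lem:primal} expresses the $2\times2$ matrix units and the coordinatewise product of $B^2$ as polynomials in $*$, independently of $X$. Hence $\beta$ is such a polynomial too. For $u=(b,0)$ and $v=(0,b^{q-1})$ we have $u*v-\beta(u,v)=(cb,db)$. So $c$ and $d$, and then all operations of $\cC'$, are given by fixed polynomials in $*$.

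Substitute these polynomials into the identities of $\cC'$ and into the equation defining $*$. The resulting identities define a variety $\cC^*$ of $\K$-algebras, isomorphic to $\cC'$ as a concrete category. The construction is effective, and $\cC$ can be recovered from~$\cC^*$.

Suppose that $X=\K$ lies in $\cC$. The subalgebras of $(X^{2N},*)$ are stable under all matrix units, so none has dimension one. Hence this algebra is not associative: a non-zero finite associative algebra contains a non-zero element which is idempotent or has square zero. For $u=(1,0)$ and $v=(0,1)$ in $B^2$, the element $u*v-v*u$ is $2(c1,d1)$ if $q$ is odd, and $\langle u,v\rangle$ if $q$ is even. It is non-zero in both cases, since for even $q$ the polarisation is alternating and non-zero.
\end{proof}

\begin{theorem}\label{thm:wild}
Let $\K$ be a finite field.
\begin{enumerate}
\item There are continuum many cosmash associative varieties of $\K$-algebras which are neither commutative nor associative.
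\item No algorithm decides whether a given finite set of identities determines a cosmash associative variety of $\K$-algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
For a group $G$ with a chosen finite generating set, we use one operator for each generator and one for its inverse.

(1) Let $\cC_G$ be the variety of $q$-rings on which $G$ acts by automorphisms. Its coproducts and kernels are computed in $\cW(1,\K)$, so it is cosmash associative by Proposition~\ref{prop:standard}. It contains $\K$ with the trivial action. As $G$ acts faithfully on $\K^G$, the variety determines the relations between the generators of $G$. The free group of rank two has continuum many normal subgroups~\cite{Neumann}. Now apply Proposition~\ref{prop:encode}.

(2) Let $\mathcal L_G$ be the variety of $q$-rings on which $G$ acts by linear maps, not required to be multiplicative. A finite presentation of $G$ yields a finite set of identities for $\mathcal L_G$. If $G$ is trivial, then $\mathcal L_G=\cC_G$ is cosmash associative.

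Suppose that $1\neq g\in G$. Let $X$ be the $q$-ring with a basis of orthogonal idempotents $f$, $f'$ and $e_h$, for $h\in G$. Let $G$ permute the $e_h$ by left translation and fix $y=f+e_1$ and $z=f'+e_g$. Then $Y=\K y$ and $Z=\K z$ are subobjects of $X$ in $\mathcal L_G$, and $YZ=0$. So $X+Y+Z\to X$ kills $Y\cs Z$, and with it the image of $\Phi_{X,Y,Z}$. However, the element $z\cdot g(y\cdot e_1)$ of $X\cs Y\cs Z$ maps to $e_g\neq0$. So $\Phi_{X,Y,Z}$ is not surjective.

Thus $\mathcal L_G^*$ is cosmash associative if and only if $G$ is trivial. By the Adian--Rabin theorem~\cite[Section~IV.4]{LS}, no algorithm decides whether a finite presentation defines the trivial group.
\end{proof}

\begin{corollary}\label{cor:sharp}
For a commutative ring $R$, the following are equivalent:
\begin{enumerate}
\item $R$ has no finite residue field;
\item every cosmash associative variety of $R$-algebras is of the form $\CA_R(I,J)$;
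\item every such variety consists of commutative algebras;
\item every such variety consists of associative algebras.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, (1) implies (2), which implies (3) and (4). A variety over $R/\fm$ is also a variety over $R$. So if some $R/\fm$ is finite, then Theorem~\ref{thm:wild} refutes both (3) and (4).
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Other categorical conditions}
When $q$ is odd, no categorical condition at all can single out $\CA_\K$ among the varieties of $\K$-algebras. Indeed, the product
\[
x*y=xy+x^qy-xy^q
\]
is bilinear on every commutative associative $\K$-algebra, and $xy=\frac12(x*y+y*x)$. The algebras $(X,*)$ therefore form a variety isomorphic to $\CA_\K$ as a category. On a polynomial algebra, $*$ is neither commutative nor associative.

\subsection{Further questions}
Adding the identity $px=0$ shows that Theorem~\ref{thm:wild} also holds over $\Z$. The case we have not settled is that of non-homogeneous varieties of \emph{associative} algebras over a ring which has a finite residue field but is not itself a field. Is there a list of the cosmash associative varieties of associative rings, extending both Theorem~\ref{thm:main} for $\Z$ and Theorem~\ref{thm:assoc} for the prime fields?

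\end{document}
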